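\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=20mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{Packing the Full Sequence of Squares of Side $n^{-t}$\\ into a Square of Equal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chalcraft's packing problem asks for which exponents $t>1/2$ the squares of side $1,2^{-t},3^{-t},\dots$ fit, with disjoint interiors, into a square of area $\zeta(2t)$. We give the complete answer. A packing exists if and only if $t\le t_*=0.76120\ldots$, the exponent at which the two largest squares just fit side by side. No square is omitted. Packings of the full sequence were previously known only for $t\le2/3$, even with an arbitrary rectangle as the container. We place forty-one squares explicitly and the rest by a best-fit rule. The proof bounds the area of the gaps that are too thin for the current square, using the fact that best fit spreads out the widths of these gaps. The case of non-square containers with $t>t_*$, which includes the Meir--Moser exponent $t=1$, is not settled here.
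\end{abstract}

\section*{Introduction}

Meir and Moser \cite{MM} asked whether the squares of side $1/2,1/3,\dots$ fit into a rectangle of exactly their total area. Chalcraft \cite{Ch} introduced the family with sides $n^{-t}$, $n\ge1$. He packed it into a square of equal area for a short interval of exponents ending at $3/5$, and posed the challenge of raising the exponent. W\"astlund \cite{Wa} reached $t<2/3$ with finitely many containers. Jo\'os \cite{Jo} packed a single rectangle for $\log_32\le t\le2/3$ and asked whether $2/3$ can be exceeded. Januszewski and Zielonka \cite{JZ} covered the whole range $1/2<t\le2/3$.

To our knowledge, larger exponents have been reached only after discarding an initial segment. Tao \cite{Ta} packed late tails for every $t<1$. Jiang \cite{Ji}, building on the Slack-Pack algorithm of Kislovskiy, Lerner and Senkevich \cite{KLS}, packed the rectangles $1/n\times1/(n+1)$ from index $10^{1000}$ onward. Here we keep the full sequence and determine the exact range of exponents for a square container.

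Like Jiang, we compare the area of the waiting gaps with the remaining area. At index $N$, only the gaps too thin for the current piece threaten the construction, and their area stays below the remaining area if their widths are spread out. Jiang obtains the spreading from random row heights, which requires a very late start. We obtain it deterministically from the best-fit rule of Paulhus \cite{Pa}, through the nesting of waiting times familiar from last-in-first-out queues. Filling by rows, and comparing area with total side length, go back to \cite{Ch,Wa}.

\tableofcontents

\section{Main theorem, conventions, and parameters}\label{sec:1}

Put $s_n=n^{-t}$, and let $Q_t$ be the square of side $\sqrt{\zeta(2t)}$. All rectangles are closed and axis-parallel. The function $\sum_{n\ge3}(2/n^2)^t$ decreases strictly from $+\infty$ to $0$ on $t>1/2$. Define $t_*$ by
\begin{equation}\label{eq:tstar}
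\sum_{n\ge3}(2/n^2)^{t_*}=2,\qquad t_*=0.76120\ldots
\end{equation}

\begin{theorem}[Full-sequence packing]\label{thm:main}
Let $t>1/2$. The squares of side $s_n$, $n\ge1$, can be placed in $Q_t$ with pairwise disjoint interiors if and only if $t\le t_*$. In that case the uncovered part of $Q_t$ has measure zero.
\end{theorem}

\subsection{Proof overview: five steps and their purpose}

Suppose that a packing procedure stops because square $N$ fits nowhere. Write
\[
\sigma=s_N,\qquad y=N^{1-t},\qquad u=\frac1{2t-1}.
\]
The free area $A_N=\sum_{j\ge N}s_j^2$ then satisfies
\begin{equation}\label{eq:area}
A_N/\sigma>uy .
\end{equation}
We contradict this by charging $A_N/\sigma$ to the squares already placed. Their sides add up to about $y/(1-t)$. At $t=t_*$ we can therefore afford an average charge of about $0.457s_j$ for square $j$. The classical charge is $s_j$, which is why earlier work stops at $2/3$.

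\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Remove the easy ranges.} Section~\ref{sec:2} treats $t>t_*$ and $t\le2/3$.
\item \textbf{Fill boxes by short moves.} Section~\ref{sec:3} defines the procedure. It does not depend on $N$.
\item \textbf{Value each box by its possible waste at time $N$.} Section~\ref{sec:4} shows that a move costs about $s_j/3$ per square, unless it leaves a gap slightly thinner than $\sigma$.
\item \textbf{Show that thin gaps are spread out.} By Section~\ref{sec:5}, the exceptional moves also cost $s_j/3$ per square on average, up to a telescoping error.
\item \textbf{Pay for the error with a good start.} Section~\ref{sec:6} places the first forty-one squares. Section~\ref{sec:7} reduces the resulting inequality to $t=t_*$ and verifies it.
\end{enumerate}

\subsection{Fixed parameters and elementary bounds}

Put
\[
c=\sqrt{\zeta(2t)}-1,\qquad S_k(n)=s_n+\dots+s_{n+k-1},\qquad \varepsilon_j=s_j-s_{j+1}.
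\]
The sequence $\varepsilon_j$ decreases, and $ts_{j+1}/(j+1)<\varepsilon_j<ts_j/j$. From Section~\ref{sec:3} onward we assume $2/3\le t\le t_*$, so that $1.914<u\le3$. For $n\ge42$ we then have
\begin{equation}\label{eq:slow}
s_n\le\tfrac98s_{n+7},\qquad \varepsilon_n\le s_n/55,\qquad \varepsilon_{n+1}\ge0.9\,\varepsilon_n .
\end{equation}
A prime denotes differentiation in $t$. Decimal constants in inequalities are rounded in the safe direction.

\section{The obstruction and the small exponents}\label{sec:2}

\textbf{Purpose of Step 1.} The first lemma explains the number $t_*$. The second is a form of the argument of \cite{Ch,Jo}, and is a model for the later accounting.

\begin{lemma}[The two largest squares]\label{lem:nec}
We have $c\ge s_2$ if and only if $t\le t_*$, with equality at $t_*$. For $t>t_*$ there is no packing.
\end{lemma}

\begin{proof}
The first claim follows from
\[
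2^t\bigl(\zeta(2t)-(1+s_2)^2\bigr)=\sum_{n\ge3}(2/n^2)^t-2 .
\]
Two axis-parallel squares with disjoint interiors are separated by a horizontal or a vertical line. Hence a packing forces $1+s_2\le1+c$.
\end{proof}

\begin{lemma}[Small exponents]\label{lem:small}
A packing exists for $1/2<t\le2/3$.
\end{lemma}

\begin{proof}
Keep the free region divided into rectangles. At step $n$, choose one with sides $s_n\le w\le h$. Cut it into square $n$ and rectangles $(w-s_n)\times s_n$ and $w\times(h-s_n)$.

Suppose that this first becomes impossible at step $N$. Value a rectangle at its area divided by $\sigma$ if one side is less than $\sigma$, and at its shorter side otherwise. The two new rectangles have values at most $s_n$ and $w$, so step $n$ adds at most $s_n$ to the total value. The final total is $A_N/\sigma$. Since $1/(1-t)\le3\le u$ and $\zeta(2t)\le u+1$, we obtain
\[
A_N/\sigma\le\sqrt{u+1}+\sum_{j<N}s_j\le\sqrt{u+1}+1+u(y-1)\le uy .
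\]
This contradicts \eqref{eq:area}.
\end{proof}

\section{Rows, blocks, and the best-fit rule}\label{sec:3}

\textbf{Purpose of Step 2.} We describe the procedure from index $42$ onward. Each move places at most seven squares, so a box that becomes usable during a move is not ignored for long.

At \emph{time $n$}, squares $1,\dots,n-1$ have been placed, and the free region is divided into finitely many rectangular \emph{boxes}. Each box $(w,h)$ has a designated \emph{width} $w$ and \emph{length} $h$. Unless stated otherwise, a new box has its shorter side as its width. Degenerate boxes are discarded.

Before each move, every box with $h<\min\{w,s_n\}$ is \emph{turned}: its two designations are exchanged, and it counts as a new box. A box is then \emph{open} if $w\ge s_n$. Both sides of an open box are at least $s_n$. A box that is not open has $w\le h$.

A \emph{row} of the squares $i,\dots,i+k-1$ places them side by side in an $S_k(i)\times s_i$ rectangle, flush with one edge. It leaves a \emph{sliver} $(s_i-s_j)\times s_j$ next to each square $j>i$.

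If no box is open at time $n$, the procedure stops. Otherwise it makes the following \emph{move}.

\begin{enumerate}
\item Choose an open box $(w,h)$ of least width. Let $k$ be maximal with $S_k(n)\le w$.
\item If $k\ge8$, \emph{split} the box lengthwise into boxes of widths $S_4(n)$ and $w-S_4(n)\ge S_4(n+4)$. Continue with the first part, for which $k=4$.
\item Put $X=S_k(n)$ and $g=w-X<s_{n+k}$. Aim for three rows if $k=1$ and $g>s_n/3$, for two rows if $k=2$, and for one row otherwise. Each row consists of the next $k$ squares and runs across the width. Starting in a corner, stack rows until the aim is met or the next row does not fit. In the latter case the move is \emph{short}. The rows lie in an $X\times Y$ \emph{block}. A row shorter than $X$ leaves one further sliver at its end.
\item Put $\ell=h-Y$. If the move is short and $\ell<g$, cut the rest of the box into new boxes $g\times h$ and $\ell\times X$. This is the \emph{exceptional cut}. Otherwise cut it into a new box $g\times Y$ and the \emph{continuing box} $(w,\ell)$. The continuing box is regarded as the same box as before.
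\end{enumerate}

In a short move, $\ell$ is smaller than the side of the next unplaced square.

\begin{lemma}[Geometry of one move]\label{lem:geom}
Let a move place the squares $n,\dots,b$, and put $T=s_n+\dots+s_b$.
\begin{enumerate}[label=(\roman*)]
\item We have $b\le n+6$. There is one sliver of length $s_j$ for each $n<j\le b$, and its width is at most $s_n/9$.
\item The slivers have total area at most $\sum_{j=n}^bs_j(s_n-s_j)$.
\item Apart from the two parts of a split, every box created by the move, including a turned one, has width at most $s_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sliver widths are at most $6\varepsilon_n$, which gives (i). Part (ii) says that $XY\le s_nT$. This is an equality except for the block with two rows of two squares. There $XY=(s_n+s_{n+1})(s_n+s_{n+2})$, and the claim is $s_{n+1}s_{n+2}\le s_ns_{n+3}$, which is true. Part (iii) follows from $g<s_n$ and the rules for cutting and turning.
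\end{proof}

\section{An area account for waiting boxes}\label{sec:4}

\textbf{Beginning Step 3.} Assume from now on that the procedure stops at time $N\ge42$. At a time $n\le N$, call a box \emph{stranded} if $w<\sigma$, and \emph{broad} if $w\ge S_4(n)$. Its \emph{value} is
\begin{equation}\label{eq:value}
v(w,h)=\begin{cases}
wh/\sigma&\text{if it is stranded},\\
w&\text{if it is broad},\\
w+(h-\sigma)/3&\text{otherwise}.
\end{cases}
\end{equation}
Let $V_n$ be the total value at time $n$. The value of an untouched box never increases. At time $N$ all boxes are stranded, so
\begin{equation}\label{eq:final}
V_N=A_N/\sigma .
\end{equation}
For a box with $w\le h$ and $h\ge\sigma$, formula \eqref{eq:value} gives
\begin{equation}\label{eq:basic}
v(w,h)\le wh/\sigma,\qquad\text{and}\qquad v(w,h)\le h\quad\text{if }w\le2h/3 .
\end{equation}

The \emph{cost} of a move is the increase in the total value. It is at most $F+\Lambda$. Here $\Lambda$ is the value of the slivers, and $F$ is the value of the other parts of the chosen box minus its former value. By Lemma~\ref{lem:geom} and \eqref{eq:basic},
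\begin{equation}\label{eq:sliver}
\Lambda\le\frac1\sigma\sum_{j=n}^bs_j(s_n-s_j),\qquad \Lambda\le T-s_n .
\end{equation}
Call the move \emph{thin} if $w<s_n+\sigma$. Since $s_{n+1}\ge\sigma$, this means that $k=1$ and $g<\sigma$.

\begin{lemma}[Cost outside the block]\label{lem:frame}
A thin move satisfies $F\le T(g/\sigma-1/3)$. Every other move satisfies
\[
F\le\frac T3+\frac{s_n-s_b}3\,\mathbf 1_{\{k=2\}},\qquad F\le\frac43s_n ,
\]
and also $F\le s_n$ if it places at most three squares.
\end{lemma}

\begin{proof}
First consider the continuing box. If it is turned, then $\ell<s_n\le w$, and its value is $\ell+(w-\sigma)/3$ or $\ell w/\sigma$. These numbers fall below $w+(\ell-\sigma)/3$ by
\begin{equation}\label{eq:drop}
\tfrac23(w-\ell)\qquad\text{and}\qquad(\sigma-\ell)(w/\sigma-1/3),
\end{equation}
respectively. Thus the continuing box, turned or not, has value at most $w+(\ell-\sigma)/3$. If the chosen box is broad, the continuing box has value at most $w$, because $s_n\le2w/3$.

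\emph{Broad boxes.} Here $k\ge4$. A split does not change the total value, since both parts are broad when the move ends. Hence
\[
F\le v(g,s_n)\le\max\{s_n,\ g+s_n/3\}.
\]
As $g<s_{n+4}$, this is at most $T/3$ and at most $4s_n/3$.

\emph{Other boxes, with $g<\sigma$.} The usual cut gives $F\le Y(g/\sigma-1/3)$. The exceptional cut gives
\[
F=\frac{gh+\ell X}\sigma-w-\frac{h-\sigma}3
=Y\Bigl(\frac g\sigma-\frac13\Bigr)-(\sigma-\ell)\Bigl(\frac w\sigma-\frac13\Bigr),
\]
which is smaller because $\ell<g<\sigma$. For $k=1$ we have $Y=T$, as required. Otherwise $F\le2Y/3$. It remains to note that $2Y\le T+s_n-s_b$ for $k=2$, that $2Y\le T$ for $k=3$, and that $Y$ equals $s_n$ or $s_n+s_{n+2}$.

\emph{Other boxes, with $g\ge\sigma$.} If the move is not short, then $F\le g<s_n$. In each case $g\le T/3$:
\begin{itemize}
\item for a single square, $g\le s_n/3$ by the rule;
\item for three rows, $g<s_{n+1}\le T/3$ by convexity;
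\item for $k=2$ or $k=3$, we have $g<s_{n+2}\le T/3$.
\end{itemize}
If the move is short, then $\ell<X$. With the usual cut, $\ell\ge g\ge\sigma$ and the continuing box is turned, so \eqref{eq:drop} gives
\[
F\le g-\tfrac23(X+g-\ell)\le g/3 .
\]
With the exceptional cut,
\[
F=v(\ell,X)-X\le\max\{0,\ \ell-2X/3\}\le\ell/3 .
\]
In both cases $F\le s_n/3$.
\end{proof}

\begin{lemma}[A coarse bound]\label{lem:cap}
Every move costs at most $T$.
\end{lemma}

\begin{proof}
A thin move with one square costs at most $2T/3$. A thin move with more squares has $\sigma>g>s_n/3$. Then $\Lambda\le9\varepsilon_n\le T/3$ by \eqref{eq:sliver} and \eqref{eq:slow}, while $F\le2T/3$. For any other move with at most three squares, add $F\le s_n$ and $\Lambda\le T-s_n$.

With at least four squares we have $F\le4s_n/3$, so we must save $s_n/3$ in the bound $\Lambda\le T-s_n$. The sliver of length $s_{n+1}$ has width $\varepsilon_n$. The sliver of length $s_{n+2}$ has a width $d$ with $1.9\,\varepsilon_n\le d\le4\varepsilon_n$. If $d<\sigma$, the first has value at most $s_{n+1}/1.9$. Otherwise the second has value at most $d+s_{n+2}/3$. By \eqref{eq:slow}, one of the two values is below the length of its sliver by more than $s_n/3$.
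\end{proof}

\section{The spreading of thin gaps}\label{sec:5}

\textbf{What this section proves.} A thin move may cost $2/3$ per unit of side length, twice what we want. But its gap is close to $\sigma$ only if its box has waited. While that box waited, best fit served narrower boxes and left thinner gaps. This is Step 4.

Fix a time $a\in[42,N]$ at which a move starts, or $a=N$. Consider only the moves from time $a$ onward.

\begin{lemma}[Runs]\label{lem:runs}
The thin moves can be partitioned into \emph{runs} of consecutive moves with the following properties. Let the last move of a run start at time $n$ and use a box of width $w$.
\begin{enumerate}[label=(\roman*)]
\item All moves of the run use boxes of width at most $w$. If the run starts at time $m$, then $s_m\le w<s_n+\sigma$.
\item Either $m=a$, or the move just before the run starts at a time $p$ with $w\le s_p$. That move is either not thin or the last move of another run.
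\end{enumerate}
\end{lemma}

\begin{proof}
Take the last thin move, with box $B$. Go back through the preceding moves as long as $B$ was open at their start, and let these moves together with the last one form a run. By best fit they all use boxes of width at most $w$. They are therefore thin, and (i) holds.

Suppose that $m>a$, and let the preceding move start at $p$. Either $B$ existed at time $p$ and was not open, or that move created $B$. The parts of a split are broad, so $B$ is not one of them. In both cases $w\le s_p$, by Lemma~\ref{lem:geom}(iii). Now repeat the construction among the moves before time $m$.
\end{proof}

Call a move a \emph{head} if it is not thin or is the last move of a run. A \emph{group} consists of a head and the run immediately after it, if there is one. We distribute the quantities $F+\Lambda-T/3$ of all moves as follows.
\begin{itemize}
\item A run is charged $F-T/3$ for each of its moves, and $\Lambda$ for each of its moves except the last.
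\item A group is charged the charge of its run and $\Lambda$ of its head. If the head is not thin, the group is also charged $F-T/3$ of the head.
\end{itemize}
Every term is assigned exactly once, either to a group or to a run starting at $a$.

Let the last move of a run place the squares $n,\dots,b$, so that $b\le n+2$. Put $\psi=(w-s_n)/\sigma<1$. By Lemma~\ref{lem:frame}, \eqref{eq:sliver} and Lemma~\ref{lem:runs}(i), the charge of the run is at most
\begin{equation}\label{eq:run}
\sum_{j=m}^ns_j\Bigl(\frac{w-s_j}\sigma-\frac23\Bigr)+\Bigl(\psi-\frac23\Bigr)\sum_{n<j\le b}s_j .
\end{equation}
Define
\[
\Phi(s)=\frac{2s^2}\sigma+5s .
\]

\begin{lemma}[Charge of a group]\label{lem:group}
Let the head of a group start at time $p$. Let $n$ be the start of the last move of its run or, if it has no run, the last index placed by the head. Then the group is charged at most $\Phi(s_p)-\Phi(s_n)$.
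\end{lemma}

\begin{proof}
Put
\[
\Delta=s_p-s_n,\qquad \theta=\frac{\sqrt{s_p}}{\sqrt{s_p}+\sqrt{s_n}},
\]
so that $\theta\Delta=s_p-\sqrt{s_ps_n}$. By \eqref{eq:slow} and Lemma~\ref{lem:runs}(i),
\begin{equation}\label{eq:ratio}
s_p\le\tfrac98(s_n+\sigma)\le\tfrac94s_n,\qquad\text{and hence}\qquad\tfrac12\le\theta\le\tfrac35 .
\end{equation}
Let $H$ be the sum of the sides placed by the head, and let $\Pi=\sum s_j(s_p-s_j)$ over the same squares. Lemma~\ref{lem:mean} gives $\Pi\le\theta\Delta H$. The slivers of the head have value at most $\Pi/\sigma$.

Suppose that there is a run. Put $U=\max\{\sigma,\Delta\}$ and $G=s_m+\dots+s_n$. We claim that
\[
\frac{w-s_j}\sigma\le\frac{s_p-s_j}U\qquad(m\le j\le n).
\]
If $U=\sigma$, this follows from $w\le s_p$. If $U=\Delta$, the left side is at most $1-(s_j-s_n)/\sigma$, and the right side equals $1-(s_j-s_n)/U$. This proves the claim.

Apply Lemma~\ref{lem:mean} to the indices $p,\dots,n$. Then $\Pi/\sigma$ plus the first sum in \eqref{eq:run} is at most
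\[
\Pi\Bigl(\frac1\sigma-\frac1U\Bigr)+\frac{\theta\Delta}U(H+G)-\frac23G\le\frac{\theta\Delta H}\sigma ,
\]
because $\Delta\le U$ and $\theta\le2/3$. The second term in \eqref{eq:run} is at most $\frac23\psi s_n$. It occurs only when $s_n<3\sigma$, and $\psi\le\Delta/\sigma$, so it is at most $2\Delta$.

A head that is not thin adds at most $\Delta/3$, and adds nothing positive unless $k=2$. In that case $H\le4s_p$ and $\Delta/3\le\theta\Delta s_p/\sigma$. In all other cases $H\le7s_p$. With or without a run, the charge is therefore at most
\[
\Delta\,(7\theta s_p/\sigma+2).
\]

Write $r=\sqrt{s_p/s_n}\le3/2$. Then
\[
\theta s_p=\frac{s_n}2+\Bigl(1-\frac{2r+1}{2(1+r)^2}\Bigr)\Delta\le\frac{s_n}2+0.68\,\Delta .
\]
By \eqref{eq:ratio}, $\Delta\le(s_n+9\sigma)/8$. Since $s_n\ge\sigma$, it follows that
\[
7\theta s_p\le2(s_p+s_n)+2.76\,\Delta-\frac{s_n}2\le2(s_p+s_n)+3\sigma .
\]
The charge is thus at most $\Delta\bigl(2(s_p+s_n)/\sigma+5\bigr)=\Phi(s_p)-\Phi(s_n)$.
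\end{proof}

\begin{lemma}[A run without a head]\label{lem:first}
A run starting at time $a$ is charged at most $s_a+\sigma a/4$.
\end{lemma}

\begin{proof}
Put $f(x)=\max\{0,\ 1/3-x/\sigma\}$. Since $w<s_n+\sigma$, the expression \eqref{eq:run} is at most
\[
s_n+\sum_{a\le j<n}s_jf(s_j-s_n).
\]
For $j<n$ we have $s_j\le(n/t+1)\varepsilon_j$. As $f$ is decreasing,
\[
\sum_{a\le j<n}\varepsilon_jf(s_j-s_n)\le\int_0^\infty f=\frac\sigma{18}.
\]
Finally, $s_a<2s_n$ gives $n<2^{3/2}a$, so $n/t+1\le4.5a$.
\end{proof}

\begin{theorem}[Necessary condition for stopping]\label{thm:stop}
If the procedure stops at time $N$, then for every $a$ as above,
\begin{equation}\label{eq:stop}
uy<V_{42}+\sum_{42\le j<a}s_j+\frac13\sum_{a\le j<N}s_j+\Phi(s_a)-\Phi(\sigma)+s_a+\frac{\sigma a}4 .
\end{equation}
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:cap} before time $a$, and Lemmas~\ref{lem:group} and~\ref{lem:first} afterwards. The intervals $[p,n]$ of different groups lie in $[a,N]$ and share at most an endpoint. Hence the group charges sum to at most $\Phi(s_a)-\Phi(\sigma)$. Now apply \eqref{eq:final} and \eqref{eq:area}.
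\end{proof}

\section{The first forty-one squares}\label{sec:6}

\textbf{Beginning Step 5.} One arrangement serves all $t\in[2/3,t_*]$. Let $Q_t=[0,1+c]^2$, and put
\[
\eta=c-s_2\ge0,\qquad \beta=1+c-s_2-s_3-s_4 .
\]
Place square $1$ at $[0,1]^2$ and square $2$ at $[1+\eta,1+c]^2$. Two arms of width $c$ remain.

\emph{The right arm.} This is $[1,1+c]\times[0,1]$ together with $[1+\eta,1+c]\times[1,1+\eta]$.
\begin{itemize}
\item Place square $3$ in its upper right corner. To the left of that square lie the boxes $D_1$ and $D_3$ of Table~\ref{tab:boxes}.
\item Below it, cut a slice $c\times s_4$ and place square $4$ at one end. Divide the remaining $(c-s_4)\times s_4$ rectangle into $D_2$ and a $(c-s_4)\times s_7$ rectangle. The latter consists of square $7$ and $D_4$.
\item The bottom of the arm is a $c\times\beta$ rectangle. Place squares $8,9,10$ along its side of length $c$. This leaves $D_5,D_6,D_7$ above them and $D_8$ at the end.
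\end{itemize}

\emph{The upper arm.} This is $[0,1+\eta]\times[1,1+c]$. Place six successive rows across its width, with the indices
\[
5\text{--}6,\qquad11\text{--}14,\qquad15\text{--}19,\qquad20\text{--}25,\qquad26\text{--}32,\qquad33\text{--}41 .
\]
The first row leaves $D_9$ and $D_{10}$. The other five leave their slivers and the end boxes $E_1,\dots,E_5$. The rest of the arm is a box $D_0$ with designated width $c$ and length
\[
1+\eta-(s_5+s_{11}+s_{15}+s_{20}+s_{26}+s_{33}).
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllccc@{}}
\toprule
Box&$w$&$h$&$w_*$&$h_*$&$N_D$\\
\midrule
$D_1$&$c-s_3$&$s_3-\eta$&0.1567&0.4333&42\\
$D_2$&$s_4-s_7$&$c-s_4$&0.1207&0.2419&42\\
$D_3$&$c-s_2$&$s_2-s_3$&0&0.1567&$\infty$\\
$D_4$&$c-s_4-s_7$&$s_7$&0.0145&0.2274&300\\
$D_5$&$\beta-s_8$&$s_8$&0.0132&0.2054&300\\
$D_6$&$\beta-s_9$&$s_9$&0.0308&0.1878&100\\
$D_7$&$\beta-s_{10}$&$s_{10}$&0.0453&0.1733&100\\
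$D_8$&$c-S_3(8)$&$\beta$&0.0235&0.2186&160\\
$D_9$&$c-S_2(5)$&$s_5$&0.0406&0.2937&100\\
$D_{10}$&$s_5-s_6$&$s_6$&0.0381&0.2557&160\\
$E_1$&$c-S_4(11)$&$s_{11}$&0.0019&0.1612&$\infty$\\
$E_2$&$c-S_5(15)$&$s_{15}$&0.0087&0.1273&$\infty$\\
$E_3$&$c-S_6(20)$&$s_{20}$&0.0269&0.1022&$\infty$\\
$E_4$&$c-S_7(26)$&$s_{26}$&0.0489&0.0837&$\infty$\\
$E_5$&$c-S_9(33)$&$s_{33}$&0.0120&0.0698&$\infty$\\
\bottomrule
\end{tabular}
\caption{The sides $w,h$ of the initial boxes, and their values $w_*,h_*$ at $t=t_*$, where $c=s_2=0.5900$. The procedure takes the shorter of the two sides as the width. The threshold $N_D$ is used in Lemma~\ref{lem:valid}.}
\label{tab:boxes}
\end{table}

\begin{lemma}[Validity of the arrangement]\label{lem:valid}
For $2/3\le t\le t_*$, the arrangement exists, and $w\ge w_*$ for every box of Table~\ref{tab:boxes}. If $N\ge N_D$, both sides of that box are at least $\sigma$.
\end{lemma}

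\begin{proof}
We use Lemma~\ref{lem:zeta} and the bound $s_j\log j\le1/(\mathrm et)$.
\begin{itemize}
\item Each $w$ in the $D$-rows that involves $c$ equals $c$ or $1+c$ minus at most four terms $s_j$. Hence $w'<-1/4$.
\item The differences $s_4-s_7$ and $s_5-s_6$ decrease in $t$, because $(7/4)^t>\log7/\log4$ and $(6/5)^t>\log6/\log5$.
\item Since $-c'/c>3.8>\log41$, the ratio $s_j/c$ increases in $t$ for $j\le41$. So for each $E_i$, the quantity $w=c\,(1-\sum s_j/c)$ is a product of two positive decreasing functions.
\end{itemize}
Thus $w\ge w_*\ge0$ throughout. Also $s_3-\eta=s_2+s_3-c>1.02-0.91=0.11$.

The six row heights in the upper arm sum to less than $1$ for $t\ge0.7$. For $t\le0.7$ they sum to less than $1.06$, while $\eta>0.1$ because $\eta'<-1.69$. So $D_0$ has positive length, and the arrangement exists.

We have $\sigma\le42^{-2/3}<0.083$. This settles $D_1$ and $D_2$, and for the other boxes with finite $N_D$ it shows $h\ge\sigma$. For $D_{10}$, use $160^{-2/3}<0.034$. For $D_4,\dots,D_9$, the inequality $w>\sigma$ holds at $t_*$, where
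\[
s_{100}<0.0301,\qquad s_{160}<0.0211,\qquad s_{300}<0.0131 .
\]
It persists for smaller $t$, since $|\sigma'|=N^{-t}\log N<0.22$ for $N\ge100$, whereas $w'<-1/4$.
\end{proof}

Define, with sums over the boxes of Table~\ref{tab:boxes},
\begin{equation}\label{eq:P}
P(t,N)=c+\sum_{N_D\le N}\Bigl(w+\frac h3\Bigr)+\sum_{N_D>N}(w+h-w_*).
\end{equation}
Let $Z$ be the total area of the slivers in the five rows with indices $11$ to $41$, and put
\[
\Lambda_0(t,N)=\begin{cases}Z/\sigma&\text{if }N<160,\\[2pt] 0.54\sum_{j=11}^{41}s_j&\text{if }N\ge160.\end{cases}
\]

\begin{lemma}[Initial value]\label{lem:init}
We have $V_{42}\le P(t,N)+\Lambda_0(t,N)$.
\end{lemma}

\begin{proof}
The box $D_0$ is broad, so its value is at most $c$ whether or not it is turned. A box with both sides at least $\sigma$ has value at most $w+h/3$, whichever side is shorter. A stranded box has value at most $\max\{w,h\}$. Every box of the table satisfies $w_*\le\min\{w,2h/3\}$, so both bounds are at most $w+h-w_*$. This accounts for $P$.

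The slivers have total value at most $Z/\sigma$, by \eqref{eq:basic}. For the second bound, consider one row, with first index $i$. Throughout the row, $s_i/s_j\le(14/11)^t<1.202$. The stranded slivers form an initial segment, say $i<j\le n$. By Lemma~\ref{lem:mean}, their total value is at most
\[
\frac{s_i-\sqrt{s_is_n}}{\sigma}\sum_{j=i}^ns_j\le\frac{\sqrt{1.202}}{1+\sqrt{1.202}}\sum_{j=i}^ns_j\le0.54\sum_{j=i}^ns_j .
\]
Each later sliver has value at most $(s_i-s_j)+s_j/3\le0.54s_j$.
\end{proof}

At $t=t_*$, direct evaluation gives
\begin{equation}\label{eq:numbers}
Z<0.02512,\qquad0.54\sum_{j=11}^{41}s_j<1.540,\qquad
P(t_*,N)<\begin{cases}3.356&(42\le N<100),\\3.036&(100\le N<160),\\2.781&(160\le N<300),\\2.521&(N\ge300).\end{cases}
\end{equation}

\section{One inequality for all exponents}\label{sec:7}

Let $R(t,N,a)$ be the right side of \eqref{eq:stop}, with $V_{42}$ replaced by $P+\Lambda_0$. We show that $R<uy$ for a suitable $a$.

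\begin{lemma}[Reduction to $t_*$]\label{lem:mono}
For fixed integers $42\le a\le N$, the function $R/y-u$ is nondecreasing on $2/3\le t\le t_*$.
\end{lemma}

\begin{proof}
For a function $f$ of $t$, write $\partial f=f'+f\log N$. Then $(f/y)'=\partial f/y$, and $\partial f\ge0$ means that $f/\sigma$ is nondecreasing. Since $u'=-2u^2$, we must prove that $\partial R\ge-2u^2y$.

For $i<j\le N$, the quantities
\[
\frac{s_j}\sigma=(N/j)^t\qquad\text{and}\qquad\frac{s_i-s_j}\sigma=(N/j)^t\bigl((j/i)^t-1\bigr)
\]
are nonnegative and nondecreasing in $t$. After division by $\sigma$, every term of $R-P$ is a nonnegative combination of products of such quantities. Here we treat $\Phi(s_a)-\Phi(\sigma)$ as one term. Hence $\partial R\ge\partial P$.

The same observation handles the sides in \eqref{eq:P} that do not involve $c$. For $D_{10}$ with $N<160$, use $w+h=s_5$ and $w_*<s_5/7$: this gives $\partial(s_5-w_*)\ge s_5(\frac67\log N-\log5)>0$. The side $s_3-\eta=s_2+s_3-c$ is positive and has positive derivative, so it also contributes a nonnegative amount.

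Every remaining side has the form $f=\text{constant}+c-\sum_{j\in J}s_j\ge0$, where the constant includes $-w_*$ when it is present. Thus
\[
\partial f\ge f'=-|c'|+\sum_{j\in J}s_j\log j,
\]
and the right side is not positive. These sides are:
\begin{itemize}
\item the term $c$, and $w$ for $D_1,D_3,\dots,D_9,E_1,\dots,E_5$, each with coefficient $1$;
\item $h$ for $D_8$, with coefficient at most $1$;
\item $h$ for $D_2$, with coefficient $1/3$.
\end{itemize}
The coefficients total at most $46/3$. The corresponding weighted sum of the terms $s_j\log j$ is smallest at $t_*$. There it exceeds $10.84$ for the $D$-boxes and $8.77$ for the $E$-boxes. For the two sides $c$ and $c-s_3$ we also keep the term $f\log N$, which adds at least $0.7466\log42>2.79$. Therefore
\[
\partial P\ge-\frac{46}3|c'|+22.4\ge-2u^2\,42^{1-t}\ge-2u^2y,
\]
by Lemma~\ref{lem:zeta}(iii).
\end{proof}

\begin{lemma}[The inequality at $t_*$]\label{lem:num}
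Let $t=t_*$ and $\gamma=t_*/(1+t_*)$. Then $R<uy$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $42\le N\le1000$ and $a=42$;
\item $N>1000$ and $2.3N^\gamma\le a\le2.3N^\gamma+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\sum_{42\le j<n}s_j\le(n^{1-t}-41.5^{1-t})/(1-t)$. We have
\[
u-\frac1{3(1-t)}>0.5183,\qquad\frac{41.5^{1-t}}{1-t}>10.194,\qquad s_{42}<0.05813 .
\]

(i) Write $P+\Lambda_0\le P_1+P_2/\sigma$, with the constants supplied by \eqref{eq:numbers}. Since $\Phi(\sigma)=7\sigma$,
\[
uy-R\ge0.5183\,y+3.049-P_1-\frac{P_2+0.00676}\sigma-3.5\,\sigma .
\]
Here $\sigma=y^{-t/(1-t)}$ with $t/(1-t)>1$, so the right side is concave in $y$. It is enough to evaluate it at the two ends of each range.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Range of $N$&$P_1$&$P_2$&Value at left end&Value at right end\\
\midrule
$[42,100)$&3.356&0.02512&$>0.20$&$>0.08$\\
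$[100,160)$&3.036&0.02512&$>0.40$&$>0.16$\\
$[160,300)$&4.321&0&$>0.07$&$>0.18$\\
$[300,1000]$&4.061&0&$>0.44$&$>0.36$\\
\bottomrule
\end{tabular}
\end{center}

(ii) Write $a=rN^\gamma$. Since $N^\gamma>19.7$, we have $2.3\le r\le2.66$ and $a\ge46$. Hence $6s_a<0.33$. Also $\sigma a/4\le0.665N^{\gamma-t}<0.07$. Moreover,
\[
\frac{2a^{1-t}}{3(1-t)}+\frac{2s_a^2}\sigma=\Bigl(\frac{2r^{1-t}}{3(1-t)}+2r^{-2t}\Bigr)y^\gamma\le3.978\,y^\gamma .
\]
Indeed, the bracket is convex in $\log r$ and is below $3.978$ at both ends of the range of $r$. Therefore
\[
uy-R\ge0.5183\,y-3.978\,y^{0.4323}+10.194-4.061-0.40 .
\]
The sum of the first two terms has its minimum at $y=8.27\ldots$, and this minimum exceeds $-5.63$. So $uy-R>0.1$.
\end{proof}

\section{The infinite packing and the area identity}\label{sec:8}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:nec} and~\ref{lem:small}, it remains to construct a packing for $2/3\le t\le t_*$. Start from the arrangement of Section~\ref{sec:6} and run the procedure of Section~\ref{sec:3}.

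Suppose that it stops at time $N$. If $N\le1000$, take $a=42$. If $N>1000$, choose a time $a$ at which a move starts in the interval of Lemma~\ref{lem:num}(ii). Such a time exists because that interval lies in $[42,N)$ and a move places at most seven squares. Theorem~\ref{thm:stop} and Lemma~\ref{lem:init} give $uy<R(t,N,a)$. Lemmas~\ref{lem:mono} and~\ref{lem:num} give the opposite inequality.

Hence the procedure never stops. It never moves a square once placed, so it assigns a position to every square. In any packing, the interiors are disjoint and have total area $\zeta(2t)=|Q_t|$. The uncovered set therefore has measure zero.
\end{proof}

The obstruction for $t>t_*$ comes only from the two largest squares and the shape of the container. The theorem makes no claim about other rectangles at those exponents.

\appendix
\section{Two elementary estimates}

\begin{lemma}[A weighted mean]\label{lem:mean}
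Let $2/3\le t\le1$, and let $p\le n$ be positive integers with $s_p\le4s_n$. Then
\[
\sum_{j=p}^ns_j(s_p-s_j)\le\bigl(s_p-\sqrt{s_ps_n}\bigr)\sum_{j=p}^ns_j .
\]
\end{lemma}

\begin{proof}
Put $M=\sqrt{s_ps_n}$ and $f(x)=x^{-2t}-Mx^{-t}$. We must show that $\sum_{j=p}^nf(j)\ge0$. On $[p,n]$ we have $x^{-t}\ge M/2$, so the second derivative of $f$ in $x$ is nonnegative. The trapezoid rule gives
\[
\sum_{j=p}^nf(j)\ge\frac{f(p)+f(n)}2+\int_p^nf(x)\,dx .
\]
The first term is nonnegative, since $s_p^2+s_n^2\ge M(s_p+s_n)$. Substituting $x=\sqrt{pn}\,\mathrm e^z$ turns the integral into a positive multiple of
\[
\int_0^{\frac12\log(n/p)}\bigl(\cosh((2t-1)z)-\cosh((1-t)z)\bigr)\,dz .
\]
This is nonnegative because $2t-1\ge1-t\ge0$.
\end{proof}

\begin{lemma}[The width of the arms]\label{lem:zeta}
For $2/3\le t\le t_*$:
\begin{enumerate}[label=(\roman*)]
\item $c<0.91$, $-c'>2.25$ and $-c'/c>3.8$;
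\item $-c'-4/(\mathrm et)>1/4$;
\item $\frac{46}3|c'|-22.4\le2u^2\,42^{1-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laurent expansion at $1$ reads
\[
\zeta(x)=\frac1{x-1}+0.5772\ldots+0.0728\ldots(x-1)-0.0048\ldots(x-1)^2-\cdots .
\]
On $4/3\le x\le1.53$, the function $\zeta(x)-1/(x-1)$ takes values in $[0.57,0.62]$, and its derivative lies in $[0,0.08]$. Since $c'$ is the derivative of $\zeta$ at $2t$ divided by $\sqrt{\zeta(2t)}$, we get
\[
\frac{u^2-0.08}{\sqrt{u+0.62}}\le-c'\le\frac{u^2}{\sqrt{u+0.57}},\qquad
-\frac{c'}c\ge\frac{u^2-0.08}{u+0.62-\sqrt{u+0.62}} .
\]
Both lower bounds increase with $u$: each numerator has logarithmic derivative above $2/u$, and each denominator has logarithmic derivative below $2/u$. Evaluating them at $u=1.914$, and using $c\le\sqrt{3.62}-1$, gives (i).

For (ii), if $t\ge0.74$, then $4/(\mathrm et)<1.99$. If $t\le0.74$, then $-c'>2.59$ and $4/(\mathrm et)<2.21$.

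For (iii), it suffices to show that
\[
\frac{46}{3\sqrt{u+0.57}}-\frac{22.4}{u^2}\le2\cdot42^{1-t}.
\]
Both sides increase with $u$ on $[1.914,3]$. For $u\le2.3$, the left side is below $4.82$ and the right side is above $4.88$. For $u\ge2.3$, the left side is below $5.63$ and the right side is above $5.74$.
\end{proof}

\end{document}
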